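\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,xspace,tikz}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}
\newcommand{\MPTSAT}{\textsc{Monotone-Planar-3-Sat}\xspace}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\sq}[4]{\filldraw[fill=#1] (#2,#3) rectangle ++(2,2);
  \node at (#2+1,#3+1) {$#4$};}

\title{Reconfiguration of squares in a simple polygon:\\
a short proof of \PSPACE-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one given configuration of congruent squares in a polygon be moved to
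another without collisions? This problem is known to be \PSPACE-complete for
$8\times8$ squares in a simple grid polygon [Abrahamsen, Buchin, Buchin, Kleist,
L\"offler, Schlipf, Schulz and Stade, SoCG 2025]. The known proof passes through
\MPTSAT and sends signals across the polygon by growing pyramids of squares.

We give a simpler proof, directly from constraint logic. The squares form a
sheared lattice whose rows and columns slide through each other independently.
Edges become columns, vertices become rows, and the logic consists of one-pixel
notches in the boundary and one gadget of two squares. No square can reach more
than four integer positions. The proof works for labeled and unlabeled
$s\times s$ squares for every integer $s\ge2$. The remaining case $s=1$ is known
to be polynomial.
\end{abstract}

\section{Introduction}

A \emph{geometric reconfiguration} problem asks whether some objects can be
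brought from one placement to another by a continuous motion, during which they
stay in a workspace and their interiors stay disjoint. In robotics this is
called \emph{multi-robot motion planning}. Hopcroft, Schwartz and
Sharir~\cite{HSS} proved it \PSPACE-hard for rectangles of various sizes in a
rectangular room. Later work has looked for ever plainer objects and workspaces
for which hardness survives.

Our objects are congruent axis-parallel squares that move by translation. The
workspace is a \emph{grid polygon}, meaning that its edges are axis-parallel and
its vertices are integer points. It is \emph{simple} if its boundary is a single
simple closed curve. The \emph{labeled} problem says which square must go to
which target, and the \emph{unlabeled} problem leaves this free.
Table~\ref{tab:results} lists the results closest to ours. A variant that limits
the number of moves of each square was recently studied in~\cite{HLOP}.

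\begin{table}[htb]
\centering\small
\caption{Reconfiguration of congruent squares.}\label{tab:results}
\smallskip
\begin{tabular}{@{}lllll@{}}
\toprule
Source & Variant & Squares & Workspace & Complexity\\
\midrule
\cite{SH} & unlabeled & unit & polygon with holes & \PSPACE-hard\\
\cite{Brunner} & labeled & unit & polygon with holes & \PSPACE-hard\\
\cite{KMS}, see \cite{ABB} & both & $1\times1$ & grid polygon & polynomial\\
\cite{ABB} & both & $8\times8$ & simple grid polygon & \PSPACE-complete\\
here & both & $s\times s$, any $s\ge2$ & simple grid polygon & \PSPACE-complete\\
\bottomrule
\end{tabular}
\end{table}

The usual source of hardness in this area is the \emph{nondeterministic
constraint logic} (NCL) of Hearn and Demaine~\cite{HD}, a game on a planar graph.
If one builds corridors along the edges of that graph, its faces become holes.
Abrahamsen and Stade~\cite{AS} found a way around this difficulty for a packing
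problem. They fill the polygon with squares, let horizontal and vertical signals
cross in its interior, and put all the logic on its boundary.

Abrahamsen, Buchin, Buchin, Kleist, L\"offler, Schlipf, Schulz and
Stade~\cite{ABB} carried this idea over to reconfiguration. Theirs is the only
proof for simple polygons that we know of. They first show that reconfiguration
of \MPTSAT is hard, and then lay out the formula with the help of auxiliary
variables. Their rows of squares are staggered like bricks, so a vertical signal
widens into a pyramid as it travels. Creating, receiving and removing the pyramids
takes variable components with three states, helper rows, PUSH gadgets and an OR
gadget.

\paragraph{Our contribution.}
We give a simpler proof of their main theorem, which is the case $s=8$ of the
following.

\begin{restatable}{theorem}{Squares}\label{thm:main}
For every integer $s\ge2$, it is \PSPACE-complete to decide whether one
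configuration of unlabeled $s\times s$ squares in a simple grid polygon can be
reconfigured into another.
\end{restatable}

\begin{restatable}{corollary}{Labeled}\label{cor:labeled}
For every integer $s\ge2$, the same problem for labeled squares is
\PSPACE-complete.
\end{restatable}

Two observations account for the simplification. First, if the $2\times2$ square
with index $(i,j)$ is placed at $(2i-j/2,\,2j+i/2)$, rounded either way in each
coordinate, then only neighbors in a row or in a column can collide. Signals thus
cross without widening, and there are no pyramids. Second, if the vertices of a
grid graph are numbered along diagonals, then the graph fits into a band of this
lattice with all edges ending on the boundary. This lets us simulate NCL
directly, with no formula in between.

Several ingredients come from earlier work. Crossing signals, rows that cannot
move sideways, and pushing squares with corners of the boundary appear
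in~\cite{AS,ABB}, and our \emph{cores} play the part of their reference centers.
Discretizing a motion by rounding down is taken from~\cite{ABB}. The lattice is a
rounded form of the classical Pythagorean tiling, and the numbering is the
standard one-queue layout of a grid~\cite{HR}. Our preparation of the NCL
instance follows the idea of protected OR vertices~\cite{HD,HDbook}, and edges
that temporarily point nowhere are used in~\cite{Vig,ABB}. We prove all that we
need of these ideas. We rely only on the hardness of planar NCL, on orthogonal
grid drawings, and on Savitch's theorem. The results of~\cite{ABB} on \MPTSAT and
on disks are neither used nor reproved.

\paragraph{Organization of the paper.}
Section~\ref{sec:ncl} recalls NCL and puts an instance on a grid.
Section~\ref{sec:squares} builds the polygon and proves Theorem~\ref{thm:main}
and Corollary~\ref{cor:labeled}. Section~\ref{sec:discussion} has some closing
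remarks.

\section{Constraint logic on a grid}\label{sec:ncl}

In a \emph{constraint graph}, every vertex has degree two or three and calls one
of its edges \emph{primary} and the others \emph{secondary}. An edge may play
different roles at its two endpoints. A vertex of degree three is an AND or an OR
vertex. An orientation \emph{satisfies}
\begin{itemize}
\item an AND vertex if its primary edge points in, or both secondary edges do;
\item an OR vertex or a vertex of degree two if at least one of its edges points
in.
\end{itemize}
(In the usual terminology, the primary edge of an AND vertex is its blue edge.)
An orientation is \emph{feasible} if it satisfies all vertices. We also apply
these terms to \emph{partial} orientations, in which some edges point to neither
endpoint. A \emph{move} reverses one edge of a feasible orientation so that the
result is feasible.

\begin{theorem}[Hearn and Demaine~\cite{HD}]\label{thm:ncl}
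Given a simple planar graph of AND and OR vertices and two feasible orientations,
it is \PSPACE-complete to decide whether a sequence of moves leads from the first
to the second.
\end{theorem}

Call a move \emph{guarded} if, at each endpoint where the reversed edge is
secondary, the primary edge points in. Only an OR vertex can violate this
condition: at any other vertex, all secondary edges must point in while the
primary edge points out. Our squares will be able to imitate guarded moves.

\begin{lemma}\label{lem:grid}
From an instance of the problem in Theorem~\ref{thm:ncl}, one can compute in
polynomial time a constraint graph $H$ with feasible orientations
$\alpha,\alpha'$ such that the following hold.
\begin{enumerate}
\item[(a)] $H$ is a subgraph of the grid on $\{0,\dots,w-1\}^2$, where $w$ is
polynomially bounded. Every vertex of degree three has a south, a west and a
north edge. The primary edge of every vertex is its last edge in the order south,
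west, east, north.
\item[(b)] If the instance is positive, then guarded moves lead from $\alpha$ to
$\alpha'$.
\item[(c)] If some sequence of feasible partial orientations leads from $\alpha$
to $\alpha'$, changing at most one edge at a time, then the instance is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Making the moves guarded.}
Replace each OR vertex, with edges $a,b,c$, by a triangle $xyz$, and attach
$a,b,c$ to $x,y,z$, respectively. Let $x$ and $y$ be OR vertices with primary
edge $xy$, and let $z$ be an AND vertex with primary edge $c$. The new graph $G$
is planar. If $a,b,c$ all point out of the triangle, then $xz$ and $yz$ point to
$z$, and $xy$ cannot satisfy both $x$ and $y$. So a sequence of moves in $G$ gives
one in the original graph by ignoring the triangle edges.

Conversely, extend a feasible orientation of the original graph as follows.
Direct $xz$ and $yz$ away from $z$ if $c$ points in, and towards $z$ otherwise.
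Direct $xy$ in any way that satisfies $x$ and $y$. Two such extensions differ only
in edges of type $xy$, which can be reversed by guarded moves. We extend the two
given orientations in this way, and imitate the original moves by guarded ones:
\begin{itemize}
\item When $a$ is to be reversed, $b$ or $c$ points in. So we can direct $xy$ to
$x$ and then reverse $a$. The edge $b$ is symmetric.
\item When $c$ is to be turned outwards, $a$ or $b$ points in, say $a$. Direct
$xy$ to $x$, then $xz$ to $z$, then $xy$ to $y$, then $yz$ to $z$, and reverse
$c$. To turn $c$ inwards, run this backwards.
\end{itemize}
For an edge between two triangles, perform the accompanying moves in both.

\emph{Drawing the graph.}
A planar graph of maximum degree four has a drawing on a grid of polynomial size,
computable in polynomial time, whose edges are internally disjoint grid
paths~\cite{Tam}. Take such a drawing of $G$ and refine the grid by a constant
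factor. In a small box around each vertex, reroute its edges so that, in
clockwise order from the primary edge, they leave to the north, south and west.
The cyclic order is unchanged, so no crossings are needed. There are finitely many
cases, so a constant factor suffices. Let $H$ be the drawing, with a vertex of
degree two at each inner grid point of a path. Choose the primary edges of these
new vertices as in~(a). To get $\alpha$ and $\alpha'$, orient each path like its
edge in $G$.

A guarded move in $G$ is imitated by reversing the edges of the path one by one,
beginning at its head. This proves~(b). For~(c), consider a path
$v_0\dots v_k$ that represents an edge of $G$. If its first edge points to $v_0$,
then its second edge must point to $v_1$, and so on. Hence at any time the path
points into at most one of $v_0,v_k$. Orient the edge of $G$ towards the endpoint
into which the path pointed most recently. This orientation of $G$ is always
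feasible, changes by at most one edge at a time, and begins and ends as required.
\end{proof}

\section{Squares in simple polygons}\label{sec:squares}

We turn $(H,\alpha,\alpha')$ into a simple grid polygon with two configurations of
$2\times2$ squares. Other side lengths are treated at the end. The
\emph{position} of a square is its lower left corner, and the \emph{pixel}
$(x,y)$ is $[x,x+1]\times[y,y+1]$. Two sets \emph{overlap} if their interiors
meet. A \emph{unit step} takes one configuration with integer positions to
another by changing one coordinate of one square by~$1$.

\subsection{Sites and cores}

A \emph{site} is a pair $(i,j)\in\mathbb Z^2$, said to lie in \emph{column} $i$
and \emph{row} $j$. Its \emph{lattice positions} are
\[
(2i-\rho,\;2j+\sigma),\qquad
\rho\in\{\fl{j/2},\ce{j/2}\},\quad \sigma\in\{\fl{i/2},\ce{i/2}\};
\]
see Figure~\ref{fig:lattice}. In an odd row there are two choices for the
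$x$-coordinate, and we say that the square is \emph{left} or \emph{right}. In an
odd column there are two choices for the $y$-coordinate, and the square is
\emph{down} or \emph{up}. The \emph{core} of a site is the intersection of the
squares in all its lattice positions. It contains at least one pixel. Shifting $i$
or $j$ by $2$ translates this pattern, and $(i,j)\mapsto(-j,i)$ rotates it by a
quarter turn.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.27]
\foreach \pan in {0,1}{
 \begin{scope}[shift={(20*\pan,0)}]
 \foreach \ii in {0,...,6}{\foreach \jj in {0,...,4}{
  \pgfmathtruncatemacro{\xx}{2*\ii-ceil(\jj/2)+\pan*(\jj==1)}
  \pgfmathtruncatemacro{\yy}{2*\jj+floor(\ii/2)+\pan*(\ii==3)}
  \def\col{black!10}
  \ifnum\jj=1 \def\col{green!35}\fi
  \ifnum\ii=3 \def\col{orange!45}\ifnum\jj=1 \def\col{brown!70}\fi\fi
  \filldraw[fill=\col] (\xx,\yy) rectangle ++(2,2);}}
 \end{scope}}
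\end{tikzpicture}
\caption{The lattice, before and after row $1$ slides right and column $3$ slides
up.}
\label{fig:lattice}
\end{figure}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(a)] Squares in lattice positions of two different sites overlap in exactly
these cases:
\begin{enumerate}
\item[(C1)] $j$ is odd, the square of $(i,j)$ is right, and that of $(i+1,j)$ is
left;
\item[(C2)] $i$ is odd, the square of $(i,j)$ is up, and that of $(i,j+1)$ is
down.
\end{enumerate}
\item[(b)] If a square leaves the lattice positions of its site by moving one unit
along an axis, then it overlaps the core of the next site in that direction.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(x,y)$ and $(x',y')$ be lattice positions of $(i,j)$ and $(i',j')$, where
$j<j'$. Then $\rho\le\rho'$. If $i'<i$, we get $x-x'\ge2$. If $i'>i$, then
$\sigma\le\sigma'$ and $y'-y\ge2$. So overlapping squares share a row or a column.
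Within a row, the $x$-coordinates differ by less than $2$ only in case~(C1), and
then the $y$-coordinates differ by at most $1$. Columns are symmetric.

(b) By symmetry, let the square move to the right from its largest permitted
$x$-coordinate $x$. It enters the strip $[x+2,x+3]\times\mathbb R$, where the core
of the next site begins. One of the two sites has a single $y$-coordinate, and
this is also a $y$-coordinate of the other. So the vertical ranges of the two
cores overlap, and the claim follows.
\end{proof}

Thus a run of consecutive sites in an odd row or column passes on a push, and it
does so regardless of the runs that cross it.

\subsection{Schematics of the construction}

Give the grid point $(p,q)$ the number $n=wp+(w+1)q$. These numbers are distinct,
since $n\equiv q\pmod w$, and they are less than $2w^2$. We name the vertices of
$H$ by their numbers. The east neighbor of $n$ is $n+w$, and the north neighbor is
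$n+w+1$. The \emph{band} consists of the sites $(i,j)$ with
\[
|i|\le 8w^2,\qquad 2\fl{i/4}+1\;\le\; j\;\le\;2\fl{(i+1)/4}+2w+1 .
\]
We represent the east edge of $n$, if present in $H$, by column $4n+1$, and the
north edge by column $4n+3$. In both cases, an edge between $m$ and $m'>m$ gets a
column that runs from row $2m+1$ to row $2m'+1$.

Fix a vertex $n$ and put $c=4(n-w)$. Row $2n+1$ of the band runs from column $c-1$
to column $4n+3$. The south, west, east and north edges of $n$ end in this row, in
the columns
\[
c-1\;<\;c+1\;<\;4n+1\;<\;4n+3 .
\]
The first two have their top there, and the last two their bottom; see
Figure~\ref{fig:band}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.38]
\draw[line width=6pt,green!45,line cap=round] (3,7)--(15,7);
\foreach \ii/\lo/\hi in {3/1/7,5/3/7,13/7/11,15/7/13}
 {\draw[line width=4pt,orange!60,line cap=round] (\ii,\lo)--(\ii,\hi);}
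\foreach \ii in {0,...,18}{
 \pgfmathtruncatemacro{\lo}{2*floor(\ii/4)+1}
 \pgfmathtruncatemacro{\hi}{2*floor((\ii+1)/4)+5}
 \foreach \jj in {\lo,...,\hi}{\fill (\ii,\jj) circle (.11);}}
\node[above] at (2.8,7.2) {\scriptsize south};
\node[above] at (5.2,7.2) {\scriptsize west};
\node[below] at (12.8,6.8) {\scriptsize east\vphantom{h}};
\node[below] at (15.2,6.8) {\scriptsize north};
\end{tikzpicture}
\caption{Part of the band in the coordinates $(i,j)$, with an odd row and the four
odd columns that end in it.}
\label{fig:band}
\end{figure}

We lengthen a few columns at three kinds of vertices.
\begin{itemize}
\item At a \emph{cap}, whose only edges go south and west, add two sites on top of
each of the columns $c-1,c,c+1$.
\item At a \emph{cup}, whose only edges go east and north, add two sites below
each of the columns $4n+1,4n+2,4n+3$.
\item At an OR vertex, add one site on top of each of the columns $c-1,c$.
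\end{itemize}
Let $Q$ be the resulting set of sites. There will be one square for each of them.

The \emph{bar} of a cap or a cup consists of its three new sites in row $2n+3$ or
$2n-1$, respectively. The bar of any other vertex is row $2n+1$ of the band. Each
bar is a maximal run of consecutive sites of $Q$ in an odd row, because columns
$i\equiv2\pmod4$ are never lengthened upwards and columns $i\equiv0\pmod 4$ never
downwards.

The top and bottom squares in the column of an edge are its \emph{ends}. A top
end that is down, or a bottom end that is up, is \emph{retracted}. Otherwise the
end is \emph{extended}. A retracted end will mean that the edge points into that
vertex. All ends at a vertex lie in its bar, except for the south end of an OR
vertex. By Lemma~\ref{lem:grid}(a), the primary end is the rightmost of them.

\subsection{Notches}

We forbid some lattice positions:
\begin{itemize}
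\item A primary end must not be both extended and right.
\item A secondary end at a vertex other than an OR vertex must not be both
extended and left.
\end{itemize}
Each of these ends lies in an odd row and an odd column, so its four lattice
positions cover a $3\times3$ block. One corner pixel of the block is covered only
in the forbidden position. We call this pixel a \emph{notch}. It will be left out
of the polygon.

\begin{lemma}\label{lem:notch}
Such a notch is not covered in any lattice position of another site of $Q$, and it
shares a side with the core of a site outside $Q$.
\end{lemma}

\begin{proof}
Consider the upper left pixel of the block of $(i,j)$. By
Lemma~\ref{lem:lattice}(a), the only other sites that could cover it are $(i-1,j)$
and $(i,j+1)$. The square of $(i-1,j)$ is level with the down position of $(i,j)$,
so it misses the pixel. The square of $(i,j+1)$ is aligned with the left position
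of $(i,j)$, so its core begins directly above the pixel. Hence the claim holds if
$(i,j+1)\notin Q$. By rotation, it holds for the upper right, lower right or lower
left pixel if $Q$ does not contain $(i+1,j)$, $(i,j-1)$ or $(i-1,j)$,
respectively.

Upper left notches occur only at top ends, and lower right notches only at bottom
ends. Upper right notches occur only at the last site of the bar of a cap, and
lower left notches only at the first site of the bar of a cup. So the site in
question is never in $Q$.
\end{proof}

\subsection{OR gadget}\label{sec:or}

At an OR vertex $n$, translate the pattern so that the site $(c,2n+2)$ becomes
$(0,0)$. Let $A$ and $B$ be the squares of the two added sites, and let $C,D,E$ be
the first three squares of the bar. Then $A$ is the south end and $E$ is the west
end. We let $A$ and $B$ also move one unit to the right of their lattice
positions, in which case we call them right, and otherwise left. Like other
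secondary ends, $A$ must not be both extended and left. Its notch is the pixel
$(-2,1)$. The end $E$ gets no notch. This gives the following positions; see
Figure~\ref{fig:or}.
\[
\begin{array}{ccl}
\text{square}&\text{site}&\text{positions}\\ \hline
A&(-1,0)&(-2,-1),\ (-1,-1),\ (-1,0)\\
B&(0,0)&(0,0),\ (1,0)\\
C&(-1,-1)&\{-2,-1\}\times\{-3,-2\}\\
D&(0,-1)&\{0,1\}\times\{-2\}\\
E&(1,-1)&\{2,3\}\times\{-2,-1\}
\end{array}
\]
The surrounding sites $(-2,0)$, $(-1,1)$, $(0,1)$ and $(1,0)$ are not in $Q$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.42]
\foreach \off in {0,11,22}{
 \begin{scope}[shift={(\off,0)}]
 \fill[black!20] (-3,-3)--(-2,-3)--(-2,1)--(-1,1)--(-1,2)--(3,2)--(3,1)
   --(5.6,1)--(5.6,3)--(-3,3)--cycle;
 \draw[black!35,very thin] (-3,-3) grid (5.6,3);
 \draw[very thick] (-2,-3)--(-2,1)--(-1,1)--(-1,2)--(3,2)--(3,1)--(5.6,1);
 \end{scope}}
\begin{scope}
 \sq{orange!45}{-1}{0}{A}\sq{orange!20}{1}{0}{B}
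 \sq{green!30}{-1}{-2}{C}\sq{green!30}{1}{-2}{D}\sq{green!30}{3}{-1}{E}
\end{scope}
\begin{scope}[shift={(11,0)}]
 \sq{orange!45}{-1}{0}{A}\sq{orange!20}{1}{0}{B}
 \sq{green!30}{-2}{-2}{C}\sq{green!30}{0}{-2}{D}\sq{green!30}{2}{-2}{E}
\end{scope}
\begin{scope}[shift={(22,0)}]
 \sq{orange!45}{-2}{-1}{A}\sq{orange!20}{0}{0}{B}
 \sq{green!30}{-2}{-3}{C}\sq{green!30}{0}{-2}{D}\sq{green!30}{2}{-1}{E}
\end{scope}
\end{tikzpicture}
\caption{The OR gadget. If $A$ and $E$ are both up, the bar is pushed right (first
picture). It can be left if $E$ is down (second) or $A$ is down (third).}
\label{fig:or}
\end{figure}

\begin{lemma}\label{lem:or}
With the new positions, two squares of $Q$ overlap exactly in the cases (C1) and
(C2), where (C1) now also applies to the pair $A,B$, and in these two cases:
\begin{enumerate}
\item[(C3)] $A$ is right and down, and $D$ is left;
\item[(C4)] $B$ is right, and $E$ is left and up.
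\end{enumerate}
\end{lemma}

\begin{proof}
The new positions have $\rho=-1$ instead of $\rho=0$. The inequality
$\rho\le\rho'$ in the proof of Lemma~\ref{lem:lattice}(a) now fails only between
rows $-1$ and $0$, and only by $1$. So apart from neighbors in a row or column,
only the pairs $A,D$ and $B,E$ can overlap. All these pairs are read off the table.
\end{proof}

\subsection{The polygon}

The \emph{allowed} positions of a site of $Q$ are its lattice positions that have
not been forbidden, together with the new positions from Section~\ref{sec:or}. Let
$R$ be the union of the squares in all allowed positions. Its pixels are connected
through their sides. Indeed, $Q$ is connected, the positions of one site overlap
each other, and neighboring squares abut when both are as far left as allowed (in
a row) or as low as allowed (in a column).

Let $P$ be $R$ with its holes filled. That is, we add every pixel that cannot be
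joined to infinity by a path of side-adjacent pixels outside $R$. Both $P$ and its
complement are then connected through sides of pixels, so $P$ is a simple grid
polygon. It can be computed in polynomial time.

To see that $P$ holds the squares in place, we give each site outside $Q$ a
\emph{wall}. If the site lies below the sites of $Q$ in its column, its wall is
the intersection of the squares in its lowest lattice positions. Otherwise we use
its highest lattice positions. The wall contains the core.

\begin{lemma}\label{lem:walls}
The polygon $P$ overlaps no notch. It overlaps no wall, except in the pixel
$(2,1)$ of each OR gadget.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lattice}(a), a square in a lattice position of a site of $Q$
avoids one of the squares that define any given wall, so it avoids that wall.
Consecutive walls in a column abut along a side of a pixel, so they form chains
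that run to infinity.

In an OR gadget, the new positions cover the pixel $(2,1)$, and otherwise only
pixels other than notches that $A,B,D,E$ already cover in lattice positions. The
pixel $(2,1)$ is a corner of the wall $[2,4]\times[1,3]$ of the site $(1,0)$. This
wall is the first in its chain, which stays connected without that pixel. Hence
all other wall pixels are outside $P$.

The notches of Lemma~\ref{lem:notch} are outside $R$ and adjacent to such wall
pixels (recall that $E$ has no notch). The same holds for the notch $(-2,1)$ of
$A$. By Lemma~\ref{lem:lattice}(a), the only other site that could cover it is
$(-1,1)\notin Q$, whose wall contains the pixel $(-2,2)$.
\end{proof}

A configuration is \emph{regular} if it consists of one square in an allowed
position for each site of $Q$. The positions in each of the cases (C1)--(C4) are
distinct, so no position is allowed for two sites. Thus a regular configuration
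determines which square belongs to which site, even without labels.

\begin{lemma}\label{lem:confined}
A unit step in $P$ takes a regular configuration to a regular configuration, and
the moving square keeps its site.
\end{lemma}

\begin{proof}
Suppose a square leaves its allowed positions. We find a pixel that it then covers
and that is outside $P$ or covered by another square. In a forbidden position it
covers a notch. Otherwise, by Lemma~\ref{lem:lattice}(b), it overlaps the core of a
neighboring site. That core is covered by its own square if the site is in $Q$,
and it is outside $P$ if not.

This argument covers all moves except those of $A$ and $B$, and the upward moves
of $C,D,E$, in an OR gadget. For these, the table gives a blocking pixel. A letter
names a square that always covers the pixel, and an unmarked pixel is a wall pixel
outside $P$.
\[
\begin{array}{c|cccc}
&\text{leftwards}&\text{rightwards}&\text{downwards}&\text{upwards}\\ \hline
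A&(-3,0)&(1,0)_B&(-1,-2)_C&(0,2)\\
B&(-1,0)_A&(3,1)&(1,-1)_D&(0,2)\text{ or }(2,2)\\
C&&&&(-1,0)_A\\
D&&&&(1,0)_B\\
E&&&&(3,1)
\end{array}
\]
Here $(-3,0)$ lies in the wall of the site $(-2,0)$, and $(0,2)$ in that of
$(0,1)$. The pixels $(2,2)$ and $(3,1)$ lie in the wall of $(1,0)$.
\end{proof}

\subsection{Verification}

We call a vertex \emph{open} if all squares of its bar are right and, for an OR
vertex, so are $A$ and $B$. We call it \emph{closed} if all squares of its bar are
left and, for an OR vertex, $A$ and $B$ are both left if $A$ is down and both right
if $A$ is up.

For a feasible orientation $\beta$ of $H$, define a placement $K(\beta)$ as
follows. The column of an edge is entirely down or entirely up, so that the end at
its head is retracted. A vertex is open if its primary edge points in, and closed
otherwise. Every remaining choice is made as left or down. The start and target
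configurations of the reduction are $K(\alpha)$ and $K(\alpha')$.

\begin{lemma}\label{lem:forward}
Each $K(\beta)$ is a regular configuration. If a guarded move leads from $\beta$
to $\beta'$, then unit steps lead from $K(\beta)$ to $K(\beta')$.
\end{lemma}

\begin{proof}
The cases (C1) and (C2) do not occur in $K(\beta)$, since all squares of a run are
shifted the same way. The other obstructions are the forbidden positions, (C3) and
(C4). Each of them belongs to a single vertex, and we have three facts.
\begin{enumerate}
\item[(1)] \emph{An open vertex with a retracted primary end has no obstruction,
whatever the heights of its secondary ends.} Every obstruction needs an extended
primary end or a square that is left.
\item[(2)] \emph{A closed vertex that is satisfied by its secondary edges alone
has no obstruction, whatever the height of its primary end.} The primary end is
left, so it is allowed. At a vertex other than an OR vertex, all secondary ends
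are retracted. At an OR vertex, either $A$ is down and $A,B$ are left, or $A$ is
up and right and $E$ is down. Both cases exclude (C3) and (C4).
\item[(3)] \emph{If the primary end is retracted and the secondary edges alone
satisfy the vertex, we can switch between open and closed.} To close the vertex,
first move $A$ and then $B$ to the left if it is an OR vertex with $A$ down. Then
move the squares of the bar to the left, beginning with the leftmost. No
obstruction arises, for the reasons given in~(2). To open the vertex, run this
backwards.
\end{enumerate}
By (1) and (2), $K(\beta)$ is a regular configuration.

Now let a guarded move turn an edge $f$ from $u$ towards $v$. If $f$ is primary at
$u$, close $u$. This is possible by~(3), as $\beta'$ is feasible. At each endpoint
of $f$, either $f$ is primary and~(2) now applies, or $f$ is secondary and~(1)
applies because the move is guarded. So we can slide the column of $f$ one square
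at a time, beginning with its end at $u$. Finally, if $f$ is primary at $v$, open
$v$ using~(3). The result is $K(\beta')$.
\end{proof}

\begin{lemma}\label{lem:backward}
If unit steps lead from $K(\alpha)$ to $K(\alpha')$, even without labels, then the
NCL instance is positive.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:confined}, all configurations on the way are regular. In each of
them, (C2) shows that an edge has at most one retracted end. Direct the edge to
that end, if there is one.

This partial orientation is feasible. Suppose the primary end at some vertex is
extended. Then it is left, and by (C1) so are all earlier squares of the bar. If
the vertex is not an OR vertex, its secondary ends are among these squares, so
they are retracted. If it is an OR vertex, then $E$ is left. Either $A$ is
retracted, or $A$ is right. In the latter case $B$ is right by (C1), and so $E$ is
retracted by (C4).

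A unit step affects at most one edge, and the first and last orientations are
$\alpha$ and $\alpha'$. Now apply Lemma~\ref{lem:grid}(c).
\end{proof}

It remains to compare unit steps with continuous motion. We view a configuration
of $k$ labeled squares as a point $X\in\mathbb R^{2k}$, and round it down
coordinatewise to get $\fl X$.

\begin{lemma}\label{lem:discrete}
Let $s$ be a positive integer. Two configurations $X,X'$ of labeled $s\times s$
squares in a grid polygon are joined by a continuous motion if and only if
$\fl X$ and $\fl{X'}$ are joined by unit steps.
\end{lemma}

\begin{proof}
A square avoids another square, or a pixel outside the polygon, exactly when one
of four inequalities holds. Each has the form $z\ge z'+s$, $z\ge a$ or $z\le a$,
where $z,z'$ are coordinates and $a\in\mathbb Z$. For a configuration $Y$, let
$I(Y)$ be the set of all inequalities of these forms that $Y$ satisfies. Every
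solution of $I(Y)$ is a configuration. Since $\fl Y$ is a solution, so is the
segment from $Y$ to $\fl Y$. Also, a unit step sweeps only pixels that the square
covers before or after it. This proves the ``if'' direction.

If a configuration $Z$ is close enough to $Y$, then $I(Z)\subseteq I(Y)$ and
$\fl Y-\fl Z\in\{0,1\}^{2k}$. Both $\fl Z$ and $\fl Y$ satisfy $I(Z)$. Go from
$\fl Z$ to $\fl Y$ by raising the differing coordinates one at a time, larger
ones first. This preserves $I(Z)$, so these are unit steps. Along a continuous
motion $Y(t)$, the class of $\fl{Y(t)}$ under unit steps is therefore locally
constant, and hence constant.
\end{proof}

We can now put the pieces together.

\Squares*

\begin{proof}
For membership, round both configurations down and guess a sequence of unit steps,
storing only the current configuration. This is correct by
Lemma~\ref{lem:discrete} and takes nondeterministic polynomial space, which equals
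\PSPACE by Savitch's theorem~\cite{Sav}.

For $s=2$, Lemmas~\ref{lem:grid}, \ref{lem:forward}, \ref{lem:backward}
and~\ref{lem:discrete} show that $K(\alpha)$ can be reconfigured into $K(\alpha')$
in $P$ exactly when the NCL instance is positive. Hardness follows from
Theorem~\ref{thm:ncl}.

For $s=8$, scale by $4$. For general $s\ge2$, let $\varphi\colon\mathbb
R\to\mathbb R$ interpolate linearly between the values $\varphi(2k)=sk$ and
$\varphi(2k+1)=sk+1$ for $k\in\mathbb Z$. This function is increasing, and
$\varphi(x+2)=\varphi(x)+s$. So the homeomorphism
$(x,y)\mapsto(\varphi(x),\varphi(y))$ takes $P$ to a simple grid polygon and maps
the axis-parallel $2\times2$ squares bijectively to the axis-parallel $s\times s$
squares. It therefore preserves the answer.
\end{proof}

The membership argument applies to labeled squares as well. For hardness, label
each square by its site, which it keeps by Lemma~\ref{lem:confined}.

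\Labeled*

\section{Discussion}\label{sec:discussion}

We have shown that reconfiguration in a simple grid polygon is \PSPACE-complete as
soon as the squares are larger than the pixels. Compared with~\cite{ABB}, the
interior of the polygon needs only one lemma, since all crossings are alike and a
signal keeps its width. A single kind of boundary feature, the notch, handles AND
vertices and all bends of edges. There is also no counting argument to keep the
squares near their sites. Such an argument is natural for packing, where every
placement has to be considered. In reconfiguration it is enough to check that no
square can be the first to leave.

Two questions remain open as far as we know. Packing squares is hard even in
orthogonally convex polygons~\cite{AS}, and one may ask the same for
reconfiguration; our polygon is not of this kind. The other question, raised
in~\cite{ABB}, concerns unit disks in a simple polygon. Our lattice depends on
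squares sliding along each other's flat sides, so it does not answer this.

\end{document}
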